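\documentclass[10pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]
\newtheorem{eg}{Example}

\title{An algebraicity criterion for doubling continued fractions in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hu found two families $\mathcal P$ and $\mathcal G$ of sequences whose continued fractions are algebraic in characteristic $2$, and bounded their degrees. We enlarge $\mathcal P$ by allowing separators taken from any finite set of words, in any order. We decide which of the resulting continued fractions are algebraic and compute their degrees, and we do the same for $\mathcal G$. In particular, the iterated differences of the period-doubling sequence define transcendental continued fractions.
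\end{abstract}

\section{Introduction}

Hu and Han \cite{HH} discovered that Thue--Morse and period-doubling continued fractions can be algebraic in characteristic $2$. Algebraicity for all choices of the two letters was proved by Bugeaud and Han \cite{BH} and by Hu and Lasjaunias \cite{HL}. Hu \cite{Hu1,Hu2} then extended these results to two families.

The sequence $\mathcal P(W_0,\boldsymbol\varepsilon)$ is the limit of the words $W_{n+1}=W_n\varepsilon_nW_n$, where the $\varepsilon_n$ are letters. The sequence $\mathcal G(u_0,v_0,\boldsymbol\Upsilon)$ is the limit of the words $u_n$ given by
$$(u_{n+1},v_{n+1})=\begin{cases}(u_nu_n,\,v_nv_n)&\text{if }\Upsilon_n=0,\\ (u_nv_n,\,v_nu_n)&\text{if }\Upsilon_n=1.\end{cases}$$
By the main theorems of \cite{Hu2}, the continued fraction is algebraic of degree at most $2^m$ if $\boldsymbol\varepsilon$ has period $m$, or if $\boldsymbol\Upsilon$ has period $m$ with an even number of $1$'s in a period. The exact degree was found in \cite{Hu1} for the sequences built from the empty word in which the first letter of the period differs from the other letters.

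Let $\sigma$ map a binary sequence $(u_n)_n$ to $(u_0+\dots+u_{n-1}\bmod 2)_n$, and let $\sigma^{-1}$ be the difference operator. Let $\mathbf p$ be the period-doubling sequence, which is built from the empty word and $\boldsymbol\varepsilon=(10)^\infty$. Hu showed that $\sigma^j(\mathbf p)$ defines an algebraic continued fraction for $j\ge0$, and remarked that this appears to fail for $j=-1$ \cite[Remark 1.2]{Hu2}.

In the converse direction, Hu and Kalinin \cite{HK} proved that, when the letters are independent indeterminates, algebraicity forces the partial quotients to be automatic. They also gave two necessary conditions on the gaps between occurrences of a letter. These conditions hold whenever the gaps are bounded, so they do not decide the case of $\sigma^{-1}(\mathbf p)$.

The sequence $\sigma^{-1}(\mathbf p)$ is built like those of $\mathcal P$, with the separators $00$ and $11$ in place of letters. This suggests a larger family. Let $\mathbf E=(E_n)_n$ be \emph{any} sequence in a finite set of words, possibly including the empty word. We write $\mathcal Z(W_0,\mathbf E)$ for the limit of
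$$W_{n+1}=W_nE_nW_n,$$
assuming that it is infinite. We give a necessary and sufficient condition for algebraicity in this family. We also allow an arbitrary $\boldsymbol\Upsilon$ in $\mathcal G$.

In Section \ref{sec:sys} we state a theorem on matrices that covers both families. Its sufficiency part is proved in Section \ref{sec:orth} and its necessity part in Sections \ref{sec:per} and \ref{sec:non}. In Section \ref{sec:fam} we return to words.

\subsection{Continued Fractions in Power Series Rings}

Let $k$ be any field of characteristic $2$, let $K=k(t)$, and give $k((1/t))$ the absolute value $|f|=2^{\deg f}$. The alphabet $A$ is a finite set of non-constant polynomials in $k[t]$. A sequence $\mathbf u$ over $A$ defines $\CF(\mathbf u)=[u_0,u_1,\dots]\in k((1/t))$. We call a sequence \emph{aperiodic} if it is not ultimately periodic.

The \emph{formal letters} $a_0,\dots,a_r$ of \cite{Hu2} are a special case. Take $k=\ff_2(a_1/a_0,\dots,a_r/a_0)$ and $t=a_0$. Then the letters have degree $1$ and $K=\ff_2(A)$.

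For a word $w=w_1\cdots w_l$ put
$$M(w)=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_l&1\\1&0\end{pmatrix}\in\SL(k[t]).$$
Let $\|\cdot\|$ denote the largest absolute value of an entry. If $l\geq1$, the upper left entry dominates the others, and $|\tr M(w)|=\|M(w)\|=|w_1|\cdots|w_l|$. The ratio of the entries of the first column is $[w_1,\dots,w_l]$, so $M(w)$ determines $w$.

The fields $k((1/t))$ and $\bar k(t^{1/2})$ are linearly disjoint over $K$. Degrees are therefore unchanged if we assume $k$ algebraically closed, as we do in the proofs, or if we replace $t$ by $t^{1/2}$. We embed $\Kb$ in a complete algebraically closed extension of $k((1/t))$.

We use Liouville's inequality in the following form, obtained by taking a norm. Let $P$ be a polynomial of degree $D$ over an extension of $K$ of degree $d$. Evaluate it at elements of $K$ with a fixed common denominator and absolute value at most $H$, where $H\geq1$. Then the value is $0$ or has absolute value $\gg H^{-(d-1)D}$.

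\subsection{Main results}

\begin{thm}\label{thm:Z}
Let $\mathbf u=\mathcal Z(W_0,\mathbf E)$ be aperiodic. Then $\CF(\mathbf u)$ is algebraic over $K$ if and only if

i) $\mathbf E$ is ultimately periodic, and

ii) $\tr\bigl(M(E)^{-1}M(E')\bigr)=0$ for all $E,E'$ that occur infinitely often in $\mathbf E$.

\noindent In this case let $m$ be an eventual period, let $n_0$ be large, and put $\tau_j=\tr M(W_{n_0}E_{n_0+j})$. The degree of $\CF(\mathbf u)$ is the number of distinct sums $\theta_0+\dots+\theta_{m-1}$, where $(\theta_j)$ runs over the solutions in $\Kb$ of
\begin{equation}\label{eq:theta}
\theta_j^2=\tau_j\theta_{j+1}\qquad(j\in\mathbb Z/m\mathbb Z).
\end{equation}
This number divides $2^m$.
\end{thm}

For formal letters, $\mathcal P$ accounts for all the algebraic cases, and Hu's bound is attained.

\begin{thm}\label{thm:P}
Let the letters be formal and let $\mathbf u=\mathcal Z(W_0,\mathbf E)$ be aperiodic. Then $\CF(\mathbf u)$ is algebraic if and only if $\mathbf u$ is a shift of some $\mathcal P(W,\boldsymbol\varepsilon)$ with $\boldsymbol\varepsilon$ periodic. Its degree is then exactly $2^m$, where $m$ is the least eventual period of $\mathbf E$.
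\end{thm}

\begin{thm}\label{thm:G}
Let $\boldsymbol\Upsilon$ be any $(0,1)$-sequence such that $\mathbf u=\mathcal G(u_0,v_0,\boldsymbol\Upsilon)$ is aperiodic. Then $\CF(\mathbf u)$ is algebraic if and only if $\boldsymbol\Upsilon$ is ultimately periodic. In this case its degree divides $2^m$, where $m$ is the least eventual period of $\sigma(\boldsymbol\Upsilon)$. The degree is exactly $2^m$ if the letters are formal or lie in $\ff_2[t]$.
\end{thm}

\begin{coro}\label{coro}
Replace $0$ and $1$ by formal letters, or by any two distinct non-constant polynomials. Then $\CF(\sigma^j(\mathbf p))$ has degree $4$ for all $j\ge0$ and is transcendental for all $j<0$.
\end{coro}

\begin{rk}
For formal letters, condition i) is close to the automaticity theorem of \cite{HK}. That theorem has no analogue for arbitrary sequences of polynomial letters, as recalled in the introduction of \cite{HK}. Our results concern the families $\mathcal Z$ and $\mathcal G$; we do not classify all automatic sequences with an algebraic continued fraction.
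\end{rk}

\section{Doubling systems}\label{sec:sys}

For $2\times2$ matrices put $\ip{N}{N'}=\det(N+N')+\det N+\det N'$. This bilinear form is alternating, non-degenerate, and invariant under multiplication by $\SL$ on either side. For $e\in\SL$ we have $\ip Ne=\tr(Ne^{-1})$, and the Cayley--Hamilton theorem gives
\begin{equation}\label{eq:CH}
Ne^{-1}N=\ip Ne\,N+(\det N)\,e .
\end{equation}
We call $e$ and $e'$ \emph{orthogonal} if $\ip e{e'}=0$.

A \emph{doubling system} consists of $M_0\in\SL(K)$ and a sequence $(e_n)$ in a finite subset $\E$ of $\SL(K)$, such that the matrices $M_{n+1}=M_ne_n^{-1}M_n$ satisfy
$$x_n:=\ip{M_n}{e_n}\in k[t],\qquad |x_n|\asymp\|M_n\|\to\infty .$$
We discard initial terms freely. We may thus assume that $|x_n|>1$ for all $n$ and that every element of $\E$ occurs infinitely often.

Put $Q_n=x_0\cdots x_{n-1}$. By \eqref{eq:CH} we have $M_{n+1}=x_nM_n+e_n$. Hence the $M_n$ have a common denominator, and
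\begin{equation}\label{eq:series}
\frac{M_n}{Q_n}=M_0+\sum_{j<n}\frac{e_j}{Q_{j+1}}\longrightarrow\Omega .
\end{equation}
This expansion is \cite[Lemma 2.1]{Hu2} with a different normalization.

For large $n$ we have $\|M_{n+1}\|=|x_n|\,\|M_n\|$. Therefore $\Omega$ has rank one, $\|M_n\|\asymp|Q_n|\asymp|x_n|$, and $|Q_{n+1}|\asymp|Q_n|^2$. Since $x_n/Q_n=\ip\Omega{e_n}+o(1)$, we have $\ip\Omega e\ne0$ for all $e\in\E$.

\begin{lem}\label{lem:limit}
We have $\Omega=c\binom\alpha1(s,1)$ with $c\neq0$ and $\alpha,s\notin K$. If $\alpha$ is quadratic over $K$, then $M_ne_n^{-1}$ fixes $\alpha$ for all large $n$.
\end{lem}
\begin{proof}
If a row $r$ satisfies $r\Omega=0$, then
$$rM_n=\sum_{j\ge n}re_j\,Q_n/Q_{j+1}=re_n/x_n+O(|Q_n|^{-3}).$$
For $r\in K^2$ this has a fixed denominator and tends to $0$, so it vanishes for large $n$, and $r=0$. The same argument applies to columns. This proves the first claim.

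For $r=(1,\alpha)$ we get $rM_ne_n^{-1}\binom\alpha1=O(|Q_n|^{-3})$. If $\alpha$ is quadratic, Liouville's inequality forces this to be $0$ for large $n$.
\end{proof}

We call $\alpha$ the \emph{limit} of the system.

\begin{thm}\label{thm:sys}
Suppose that the limit $\alpha$ of a doubling system is not quadratic. Then $\alpha$ is algebraic if and only if $(e_n)$ is ultimately periodic and the elements of $\E$ are pairwise orthogonal.
\end{thm}

\section{Orthogonal separators}\label{sec:orth}

In this section we prove the sufficiency in Theorem \ref{thm:sys} and compute the degree. The regrouping of the series $\sum1/Q_j$ below follows \cite{Hu1}.

\begin{prop}\label{prop:deg}
Suppose that $(e_n)$ has period $m$ and that the elements of $\E$ are pairwise orthogonal. Put $\tau_j=\ip{M_0}{e_j}=\ip\Omega{e_j}$.

i) The limit $\alpha$ is algebraic. Its degree is the number of distinct sums $\theta_0+\dots+\theta_{m-1}$ of solutions of \eqref{eq:theta}, and this number divides $2^m$.

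ii) Let $\lambda_0,\dots,\lambda_r$ be the distinct values of $\tau_j$. If $m$ is the least period of $(\tau_j)$ and $\lambda_1/\lambda_0,\dots,\lambda_r/\lambda_0$ are algebraically independent over $\ff_2$, then the degree is $2^m$.
\end{prop}
\begin{proof}
i) For $e\in\E$ the matrix $I+e_0^{-1}e$ is nilpotent, and the product of any two of these matrices has trace $0$. They therefore kill a common non-zero vector $v\in K^2$. With $v'=e_0v$, we obtain from \eqref{eq:series}
$$\Omega v=M_0v+(\beta+1)v',\qquad \beta=\sum_{j\ge0}1/Q_j .$$
By Lemma \ref{lem:limit}, $\Omega v$ is a non-zero multiple of $\binom\alpha1$ and $\alpha\notin K$. Hence $M_0v$ and $v'$ are independent, and $K(\alpha)=K(\beta)$.

By \eqref{eq:series} we have $x_n=\tau_nQ_n$. Thus $Q_{n+1}=\tau_nQ_n^2$ and $Q_{im+j}=Q_jQ_{im}^{2^j}$. Put $q=2^m$ and $H=\sum_{i\ge0}1/Q_{im}$. Then
$$\beta=\sum_{j<m}H^{2^j}/Q_j,\qquad H=1+H^q/Q_m .$$
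So $H+1$ is a root of $X^q+Q_mX+1$. This root has absolute value less than $1$. The other roots are $H+1+\omega$ with $\omega^{q-1}=Q_m$, and have absolute value greater than $1$.

A monic factor over $k[t]$ has its constant term in $k^*$. So every non-constant factor has the small root, and the polynomial is irreducible. (This is Perron's classical argument.)

The conjugates of $\beta$ are therefore the elements $\beta+\sum_{j<m}\omega^{2^j}/Q_j$ with $\omega^q=Q_m\omega$. The sequences $\theta_j=\omega^{2^j}/Q_j$ are exactly the solutions of \eqref{eq:theta}. They form a group of order $q$, on which the sum is a homomorphism.

ii) A non-zero solution satisfies $\theta_j^{q-1}=\prod_{i<m}\tau_{j+i}^{2^{m-1-i}}$. Hence $\theta_j/\lambda_0$ is a root of unity times a monomial in fixed $(q-1)$-th roots of $\lambda_1/\lambda_0,\dots,\lambda_r/\lambda_0$. The binary digits of the exponents determine $(\tau_j,\dots,\tau_{j+m-1})$. So the $m$ monomials are distinct, and $\sum\theta_j\ne0$.
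\end{proof}

\begin{eg}
With polynomial letters the degree can be less than $2^m$. Let $W_0$ be empty and let $\boldsymbol\varepsilon$ have the period $t+1,\ t^3,\ t(t+1)^3$. Then $\tau_j=\varepsilon_j$, and $t(t+1)\cdot(1,t,t+1)$ is a solution of \eqref{eq:theta} with sum $0$. The degree is $4$ rather than $8$.
\end{eg}

\section{Periodicity of the separators}\label{sec:per}

In this section and the next, the limit $\alpha$ is algebraic of degree at least $3$. We first prove that $(e_n)$ is ultimately periodic. The use of an auxiliary polynomial follows Mahler's method (see \cite{Ni}, and \cite{Fe} for positive characteristic), but no theorem from that theory is needed.

Put $X_n=1/(cQ_n)$ and $N_n=X_nM_n$. Rescale $\Omega$ so that $\Omega=\binom\alpha1(s,1)$, and put $r=(1,\alpha)$, $\tau(e)=\ip\Omega e$ and $\tau_n=\tau(e_n)$. Then
\begin{equation}\label{eq:sys}
N_n=\Omega+\sum_{j\ge n}X_{j+1}e_j,\qquad \ell_n:=\ip{N_n}{e_n},\qquad X_n^2=X_{n+1}\ell_n .
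\end{equation}
Here $\tau(e)=(s,1)e^{-1}\binom\alpha1$ is linear in $s$ with coefficients in $K(\alpha)$.

For any solution of \eqref{eq:sys} with $X_n\to0$, the quantity $\det N_n+X_n^2$ is independent of $n$, hence zero. So, as long as $\ell_n\neq0$,
\begin{equation}\label{eq:Phi}
\det N_n=X_n^2,\qquad N_{n+1}=\Phi_n(N_n),\quad\text{where }\ \Phi_n(N)=N+\frac{\det N}{\ip N{e_n}}\,e_n .
\end{equation}
Note that $\det\Phi_n(N)=(\det N/\ip N{e_n})^2$.

We now regard \eqref{eq:sys} as a system in the unknowns $X_n$. Let $L=\Kb(s)$.

\begin{lem}\label{lem:formal}
Let $\xi=(e_n)$ be any sequence in $\E$.

i) The system \eqref{eq:sys} has a unique solution in $ZL[[Z]]$ with $X_0=Z$ and $X_n\to0$. The series $X_n$ has order $2^n$ and lies in $K(\alpha,s)[[Z^{2^n}]]$. Modulo $Z^T$, the $X_n$ and $N_n$ depend only on the first $T$ terms of $\xi$.

ii) Fix a non-archimedean absolute value on $L$. For all small $\rho>0$, independently of $\xi$, these series converge on $|Z|\le\rho$ and satisfy $|X_n|\le\rho$ and $|\ell_n/\tau_n-1|<1$ there. For $|z|\le\rho$, their values at $z$ form the only solution with $X_0=z$, $|X_n|\le\rho$ and $X_n\to0$.

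iii) Suppose that $s$ is transcendental over $K$. Put $\nu=\#\E$ and $\pi=\prod_{e\in\E}\tau(e)$. The coefficient of $Z^i$ in $X_n$ is $\pi^{-i}$ times an element of $K(\alpha)[s]$ of degree at most $\nu i$.
\end{lem}
\begin{proof}
Given a sequence $(v_n)$ close to $1$, define
$$X_{n+1}=\frac{X_n^2}{\tau_nv_n},\qquad v_n'=1+\sum_{j>n}\ip{e_n}{e_j}\frac{X_{j+1}}{\tau_n}.$$
The solutions correspond to the fixed points of $v\mapsto v'$. If $v$ changes by at most $\delta$, each $X_n$ has relative change at most $\delta$, so $v'$ changes by $O(|X_0|\delta)$. The map is therefore a contraction for the $Z$-adic norm, for the supremum norm on a small disc, and at each point of this disc. It preserves the condition $v_n\in K(\alpha,s)[[Z^{2^{n+1}}]]$. The term $e_j$ enters only through series divisible by $Z^{2^{j+1}}$. This gives i) and ii).

The series whose coefficients are as in iii) form a ring $R$. It is closed under limits and under inversion of series with constant term $1$, and it contains $Z$ and all $Z/\tau(e)$. If all $v_n$ lie in $R$, then by induction so do all $X_n$ and $X_n/\tau(e)$, and hence all $v_n'$.
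\end{proof}

Write $N_n^\xi$ for the formal matrices attached to $\xi$. A \emph{limit sequence} is an accumulation point of the shifts of the given sequence $(e_n)$. Let $L_0=K(\alpha,s)$ if $s$ is algebraic over $K$, and $L_0=K(\alpha)$ otherwise. Put $d=[L_0:K]$.

\begin{lem}\label{lem:zero}
Let $\xi$ be a limit sequence, and let $P$ be a form of degree $D$ over $L_0$ in the entries of a matrix. If $P(N_0^\xi)$ has order greater than $dD$, then it is zero.
\end{lem}
\begin{proof}
Suppose that $P(N_0^\xi)=c'Z^i+\cdots$ with $c'\neq0$ and $i>dD$. Let $n\to\infty$ through values for which the $n$-th shift tends to $\xi$. By Lemma \ref{lem:formal} ii), the actual matrix $N_n$ is the value at $Z=X_n$ of the formal matrix $N_0$ of this shift. By i) and the uniform bounds in ii),
$$X_n^DP(M_n)=P(N_n)=c'X_n^i+O(|X_n|^{i+1}).$$
But by Liouville's inequality the left side is $0$ or has absolute value $\gg|X_n|^{dD}$.
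\end{proof}

We use the following affine coordinates on the projective space $\mathbb P^3$ of matrices:
$$y_1=(rN)_2/N_{22},\qquad y_2=(rN)_1/N_{22},\qquad y_3=N_{21}/N_{22}.$$
At $N_n^\xi$, the series $y_1$ has order $2^{n+1}$, the constant term of $y_3$ is $s$, and the constant term of $y_2/y_1$ is $(re_n)_1/(re_n)_2\in\Kb$. This last number determines $e_n$. Indeed, since $\alpha$ has degree at least $3$,
\begin{equation}\label{eq:fix}
\text{no element of $\SL(K)$ other than $I$ fixes $\alpha$.}
\end{equation}

\begin{lem}\label{lem:alg}
There is an integer $T$ with the following property. For each $w\in\E^T$ there are non-zero polynomials over $L_0$ that vanish at $N_0^\xi$ for every limit sequence $\xi$ beginning with $w$. They have the form $P_2(y_1,y_2)$ and $P_3(y_1,y_3)$ if $s$ is algebraic, and $P(y_1,y_2,y_3)$ otherwise.
\end{lem}
\begin{proof}
Take $D$ large and $T=dD+1$. We ask that the corresponding forms of degree $D$ vanish to order $T$ at $N_0^\xi$. This condition depends only on $w$.

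If $s$ is algebraic, we have $T$ linear equations over $L_0$ in $\binom{D+2}2$ unknowns. Otherwise, by Lemma \ref{lem:formal} iii), we have at most $T(D+\nu T+1)=O(D^2)$ equations in $\binom{D+3}3$ unknowns. In both cases there is a non-zero solution, and Lemma \ref{lem:zero} applies.
\end{proof}

\begin{prop}\label{prop:per}
The sequence $(e_n)$ is ultimately periodic.
\end{prop}
\begin{proof}
Let $\xi$ be a limit sequence. There is a continuous $\Kb$-algebra isomorphism $\iota_\xi:L[[Z^2]]\to L[[Y]]$ that sends $y_1(N_0^\xi)$ to $Y$ and, if $s$ is transcendental, sends $y_3(N_0^\xi)$ to $s$. By Lemma \ref{lem:alg}, the images of the remaining coordinates are roots of non-zero polynomials in one variable, taken from a finite list. So the point $\iota_\xi[N_0^\xi]$ of $\mathbb P^3$ takes finitely many values.

This point determines $\xi$. The constant term of $y_2/y_1$ gives the first term of $\xi$. Then \eqref{eq:Phi} gives $\iota_\xi[N_1^\xi]$, which gives the second term, and so on.

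Hence the number $b$ of limit sequences is finite. Every block that occurs infinitely often in $(e_n)$ is a prefix of a limit sequence. So a tail of $(e_n)$ has at most $b$ distinct blocks of length $b$. By the Morse--Hedlund theorem, such a sequence is ultimately periodic.
\end{proof}

\section{Non-orthogonal separators}\label{sec:non}

To finish the proof of Theorem \ref{thm:sys}, we assume that $(e_n)$ has period $m$ and that two elements of $\E$ are not orthogonal, and we derive a contradiction.

From now on $X_n$, $N_n$ and $\ell_n$ are the formal series attached to $(e_n)$. Let $\Y_n\subset\mathbb P^3$ be the Zariski closure over $\Kb$ of the point $[N_n]$. It is irreducible, it contains $[\Omega]$, and it is not contained in the quadric $\det=0$. As a series in $X_n$, the matrix $N_n$ is the matrix $N_0$ of the $n$-th shift, which is a limit sequence. Hence $\Y_{n+m}=\Y_n$. By Lemma \ref{lem:alg}:
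\begin{itemize}
\item if $s$ is transcendental, $\Y_n$ is a surface containing the line $rN=0$;
\item if $s$ is algebraic, $\Y_n$ is a curve.
\end{itemize}

\subsection{The case where $s$ is transcendental}

Let $f_n$ be an irreducible form defining $\Y_n$.

\begin{lem}\label{lem:f}
The $f_n$ can be scaled so that $f_{n+1}\circ\Phi_n=f_n$ and $f_{n+m}=f_n$. On the hyperplane $\ip N{e_n}=0$, the form $f_{n+1}$ is non-zero and is invariant under translation by multiples of $e_n$.
\end{lem}
\begin{proof}
Write $e=e_n$. By Lemma \ref{lem:formal} i), $N_n+X_{n+1}e$ is a series in $X_{n+1}^2$. Differentiating $f_n(N_n)=0$ with respect to $X_{n+1}$ shows that the derivative of $f_n$ in the direction $e$ vanishes on $\Y_n$. This derivative has smaller degree, so it is zero.

Write $N=\lambda e+B$ with $B$ in a fixed complement of $\Kb e$. Then $f_n=g(\lambda^2,B)$ for a polynomial $g$. The map $\Phi_n$ fixes $B$ and replaces $\lambda$ by $(\lambda^2+\det B)/\ip Be$. So the form
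$$\tilde f=g\bigl(\lambda\ip Be+\det B,\ B\bigr)$$
has the same degree as $f_n$ and satisfies $\tilde f\circ\Phi_n=f_n$. In particular $f_{n+1}$ divides $\tilde f$. The degrees of the $f_n$ are periodic and non-increasing, hence constant, and we may take $f_{n+1}=\tilde f$.

Since $\Phi_n$ is the identity on the quadric, all the $f_n$ have the same non-zero restriction to it. Hence $f_{n+m}=f_n$. On $\ip Be=0$ the form $\tilde f$ is independent of $\lambda$. It is not zero there, because it is irreducible and $\ip{N_{n+1}}e=\ell_n\ne0$.
\end{proof}

Choose $i<l$ such that, with $e=e_i$, we have $\ip e{e_l}\ne0$, while $e_n$ is orthogonal to $e$ and different from $e$ for $i<n<l$. Put $f=f_{i+1}$ and
$$\Omega_\zeta=\binom{\alpha+\zeta}1(c_2,c_1),\qquad\text{where }\binom{c_1}{c_2}=e^{-1}\binom{\alpha+\zeta}1 .$$
Then $\ip{\Omega_\zeta}e=0$, and by \eqref{eq:fix} we have $\ip{\Omega_0}{e'}\ne0$ for every $e'\neq e$ in $\E$.

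The points $[\Omega_\zeta]$ parametrize the conic $\det N=\ip Ne=0$. Every matrix orthogonal to $e$ is the sum of a singular one and a multiple of $e$. So by Lemma \ref{lem:f} the polynomial $f(\Omega_\zeta)$ is not zero.

Over $\Kb[[\zeta,\eta]]$, start from $N'_{i+1}=\Omega_\zeta+\eta e$ and $X'_{i+1}=\eta$, so that $\det N'_{i+1}=\eta^2$. For $n>i$ put
$$X'_{n+1}=X_n'^2/\ip{N'_n}{e_n},\qquad N'_{n+1}=\Phi_n(N'_n)=N'_n+X'_{n+1}e_n .$$
We show by induction that $X'_n$ is $\eta^{a_n}$ times a unit, with $(a_n)$ non-decreasing.
\begin{itemize}
\item If $e_n\ne e$, then $\ip{N'_n}{e_n}$ is a unit, and $a_{n+1}=2a_n$.
\item If $e_n=e$, then $n>l$ and $\ip{N'_n}e=\sum_{l\le j<n}\ip{e_j}eX'_{j+1}$. In a non-zero term with $j>l$ we have $e_j\ne e$, so $a_{j+1}\ge2a_{l+1}$. The sum is therefore $\eta^{a_{l+1}}$ times a unit, and $a_{n+1}=2a_n-a_{l+1}\ge a_n$.
\end{itemize}
The first case occurs for $n=i+1$ and infinitely often. So $N'_n$ converges to a singular matrix $N'=\Omega_\zeta+\eta e+O(\eta^2)$. By Lemma \ref{lem:f},
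$$f(N')=f(N'_{i+1})=f(\Omega_\zeta).$$

Now $(rN')_2=\zeta c_1+\eta(re)_2+O(\eta^2)$. Since $\alpha\notin K$, the series $c_1$ is a unit and $(re)_2\neq0$. So $(rN')_2=0$ has a solution $\zeta=\zeta(\eta)$ of order $1$. For this solution $rN'=0$, because $\det N'=0$ and $N'_{22}$ is a unit. As $f$ vanishes on the line $rN=0$, we get $f(\Omega_{\zeta(\eta)})=0$. This is impossible for a non-zero polynomial in $\zeta$.

\subsection{The case where $s$ is algebraic}

Let $F_n\subset\Kb((Z^{2^{n+1}}))$ be the function field of the curve $\Y_n$. The derivation with respect to $Z^{2^{n+1}}$ is non-zero on $F_n$, since $y_1(N_n)$ has order $2^{n+1}$. Its kernel in $F_n$ is therefore the subfield $F_n^2$ of squares. It kills the subfield $F_{n+1}$, so
\begin{equation}\label{eq:insep}
F_{n+1}\subset F_n^2 .
\end{equation}

\begin{lem}\label{lem:conic}
The curve $\Y_n$ does not meet the conic $\det N=\ip N{e_n}=0$.
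\end{lem}
\begin{proof}
The map $\Phi_n:\Y_n\dashrightarrow\Y_{n+1}$ has degree at least $2$ by \eqref{eq:insep}. It is given by the quadratic forms $\ip N{e_n}N+(\det N)e_n$, which vanish on the conic. So $2\deg\Y_{n+1}\le2\deg\Y_n$, with strict inequality if $\Y_n$ meets the conic. By periodicity the inequality is never strict.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $P_{i+1}=e_i$ and $P_{n+1}=\Phi_n(P_n)$. Then $\ip{P_n}{e_n}=0$ for some $n>i$.
\end{lem}
\begin{proof}
Suppose not. Let $\mathcal C$ be the normalization of $\Y_i$, and let $\phi_n:\mathcal C\to\Y_n$ be the induced maps for $n\geq i$. Let $p\in\mathcal C$ be such that $\phi_i(p)$ lies in the plane $\Pi$ with equation $\ip N{e_i}=0$. Such points exist. By Lemma \ref{lem:conic} we have $\phi_{i+1}(p)=[e_i]$, so $\phi_n(p)=[P_n]$ for all $n>i$.

In a local parameter $z$ at $p$, write $\phi_{i+1}=[e_i+z^\mu h+\cdots]$ with $h\notin\Kb e_i$. We claim that $h$ lies in the span of $e_i$ and $e_{i+1}$.

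Suppose that $\phi_n=[P_n+z^\mu h_n+\cdots]$ with $h_n$ outside the span of $P_n$ and $e_n$. Then $\phi_{n+1}=[P_{n+1}+z^\mu h_{n+1}+\cdots]$, where $h_{n+1}=d\Phi_n(h_n)\equiv h_n\pmod{e_n}$ is not a multiple of $P_{n+1}$. Since $\det\circ\,\Phi_n$ is a square, $\ip{P_{n+1}}{h_{n+1}}=0$. As $\ip{P_{n+1}}{e_{n+1}}\ne0$, the vector $h_{n+1}$ is outside the span of $P_{n+1}$ and $e_{n+1}$. So if the claim failed, every $\phi_n$ with $n>i$ would have multiplicity $\mu$ at $p$. But by \eqref{eq:insep} this multiplicity is divisible by $2^{n-i}$. This proves the claim.

Projecting $\phi_i$ and $\phi_{i+1}$ from $[e_i]$ gives one and the same morphism $\mathcal C\to\mathbb P^2$. At the points $p$ above, its value is the projection of $[e_{i+1}]$, and $[e_{i+1}]\notin\Pi$. So this morphism misses the line onto which $\Pi$ projects, and is therefore constant. Thus $\Y_i$ is the line through $[e_i]$ and $[e_{i+1}]$. This line is defined over $K$ and meets the quadric at $[\Omega]$, so $\alpha$ has degree at most $2$, a contradiction.
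\end{proof}

Fix a non-zero solution $(\theta_j)$ of \eqref{eq:theta}, with the present $\tau_j$, and put
$$\gamma_{nj}=\ip{e_n}{e_j}\,\theta_{j+1}/\tau_n\in\Kb .$$
In the next proof, $z$ plays the role of a B\"ottcher coordinate.

\begin{lem}\label{lem:gamma}
All the $\gamma_{nj}$ lie in $k$.
\end{lem}
\begin{proof}
Otherwise there is an absolute value on $\Kb$, trivial on $k$, with $|\gamma_{n_1j_1}|>1$ for some $n_1,j_1$. By periodicity we may take $n_1<j_1$. We work in the completion of $\Kb$ for this absolute value.

Let $\rho<|\theta_0|$ be as in Lemma \ref{lem:formal} ii), and in the value group. Choose a multiple $J$ of $m$ so large that $R=(\rho/|\theta_0|)^{1/2^J}$ satisfies $|\gamma_{n_1j_1}|R^{2^{j_1+1}}>1$.

Put $X_J=\theta_0z^{2^J}$, and let $X_j$ for $j>J$ be given by Lemma \ref{lem:formal}. For $j=J-1,\dots,0$ in turn, put $X_j=(X_{j+1}\ell_j)^{1/2}$, which is a series in $z^{2^j}$. All these series converge on $|z|\le R$, and $X_j$ has leading term $\theta_jz^{2^j}$. By uniqueness they are the previous formal series after the substitution $Z=X_0(z)$. So $N_j(z)$ satisfies the equations of $\Y_j$.

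Suppose that no $\ell_j$ vanishes on the disc $|z|\leq R$. Then $|\ell_j/\tau_j-1|<1$ in the supremum norm for all $j$. It follows that $X_j=\theta_jz^{2^j}(1+\delta_j)$ with $|\delta_j|<1$ for all $j$. Then
$$\ell_{n_1}/\tau_{n_1}-1=\sum_{j>n_1}\gamma_{n_1j}z^{2^{j+1}}(1+\delta_{j+1})$$
has norm $\max_j|\gamma_{n_1j}|R^{2^{j+1}}>1$, a contradiction.

So $\ell_i(z_0)=0$ for some $i<J$ and some $z_0\ne0$ in the disc. Take $i$ maximal for this $z_0$. Then $X_i(z_0)=0$, and $X_j(z_0)\ne0$ for $j>i$. The matrix $N_i(z_0)$ is singular and orthogonal to $e_i$, so it is zero by Lemma \ref{lem:conic}. Hence $N_{i+1}(z_0)=X_{i+1}(z_0)e_i$. Since $\ell_j(z_0)\ne0$ for all $j>i$, this contradicts Lemma \ref{lem:orbit}.
\end{proof}

Call an element of $\E$ \emph{central} if it is orthogonal to all of $\E$. Let $h\ge0$ be the largest number of consecutive central terms in $(e_n)$.

\begin{lem}\label{lem:ratio}
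If $e,e'\in\E$ are not orthogonal, then $\vartheta=\tau(e)/\tau(e')$ has degree at least $2^{h+1}$ over $K$.
\end{lem}
\begin{proof}
Since $\ip\Omega{e+\vartheta e'}=0$, \eqref{eq:series} gives
$$\ip{M_n}{e+\vartheta e'}=\sum_{j\ge n}\ip{e_j}{e+\vartheta e'}\,Q_n/Q_{j+1}.$$
The coefficients take finitely many values and are non-zero when $e_j=e$. So the sum is non-zero for large $n$. When $e_n,\dots,e_{n+h-1}$ are central, it is $O(|Q_n|^{1-2^{h+1}})$. Now apply Liouville's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
By Propositions \ref{prop:deg} and \ref{prop:per} and the previous subsection, it remains to reach a contradiction when $s$ is algebraic.

Write $\equiv$ for equality up to a factor in $k^*$. Let $w=\ip{e_n}{e_j}\ne0$ and $\vartheta=\tau_n/\tau_j$. Lemma \ref{lem:gamma}, applied to $\gamma_{nj}$ and $\gamma_{jn}$, together with \eqref{eq:theta}, gives
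\begin{equation}\label{eq:cong}
\theta_n^2\equiv w\,\theta_{n+1}\theta_{j+1}\equiv\theta_j^2,\qquad \vartheta\equiv\theta_{j+1}/\theta_{n+1}.
\end{equation}
Join two non-central elements of $\E$ if they are not orthogonal. By \eqref{eq:cong}, the class of $\theta_n$ for non-central $e_n$ depends only on the connected component of $e_n$. Each component spans a space containing a non-degenerate plane, and different components are orthogonal. As the whole space has dimension $4$, there are at most two components.

Suppose that $h=0$. Then two of $\theta_n,\theta_{n+1},\theta_{j+1}$ are equivalent. By \eqref{eq:cong}, $\vartheta$ is equivalent to $1$, $w$ or $1/w$. So $\vartheta\in K$, contrary to Lemma \ref{lem:ratio}.

Suppose that $h\ge1$. There is only one component, since otherwise $\E$ would span the whole space. Let $\theta$ represent the class of $\theta_n$ for non-central $e_n$. Two central elements lie in the orthogonal complement of a non-degenerate plane and are orthogonal to each other. They are therefore proportional, and hence equal. Let $e^0$ be the central element, and put $g=(\tau(e^0)/\theta)^{1/2^h}$.

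If a non-central term $e_j$ is followed by exactly $h'$ central terms, then \eqref{eq:theta} gives $\theta_{j+1}\equiv\theta g^{2^h-2^{h-h'}}$. Choose a non-central $e_n$ followed by $h$ central terms, and $e_j$ not orthogonal to it. By \eqref{eq:cong},
$$w\equiv g^{-b},\qquad b=2^{h+1}-1-2^{h-h'},$$
and $\vartheta$ is equivalent to a power of $g$. So $\vartheta$ has degree at most $b$, where $1\le b<2^{h+1}$. This again contradicts Lemma \ref{lem:ratio}.
\end{proof}

\section{The families $\mathcal Z$, $\mathcal P$ and $\mathcal G$}\label{sec:fam}

\subsection{The families $\mathcal Z$ and $\mathcal P$}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
The matrices $M_n=M(W_n)$ and $e_n=M(E_n)^{-1}$ form a doubling system with limit $\CF(\mathbf u)$. If the limit were quadratic, it would be fixed by some $M(W_nE_n)$ with $W_n$ non-empty, by Lemma \ref{lem:limit}. Then $\mathbf u=(W_nE_n)^\infty$ would be periodic. So Theorem \ref{thm:sys} and Proposition \ref{prop:deg} apply.
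\end{proof}

\begin{lem}\label{lem:words}
Suppose that the letters are formal, or that there are only two letters. Two words $E,E'$ of the same length satisfy $\tr(M(E)^{-1}M(E'))=0$ if and only if they differ in at most one position.
\end{lem}
\begin{proof}
Removing a common prefix or suffix does not change the trace, and for words of length at most $1$ the trace is $0$. So suppose that the length is $l\ge2$, that the first letters differ, and that the last letters differ.

Write $M(E)=p\left(\begin{smallmatrix}1&y^*\\y&yy^*+p^{-2}\end{smallmatrix}\right)$, and similarly for $E'$. The trace is
$$pp'\bigl((y+y')(y^*+y'^*)+(1/p+1/p')^2\bigr).$$
Here $1/y$ and $1/y^*$ are the continued fractions of $E$ and of its reversal. If the first letters are $a$ and $b$, then $|y+y'|=|a+b|/|ab|$. The same holds for $y^*+y'^*$ with the last letters. Under either hypothesis the two absolute values are equal, say to $\eta$. It suffices to show that $|1/p+1/p'|<\eta$.

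For formal letters, $\eta=|t|^{-1}$ and $|p|=|p'|=|t|^l$. For two letters with $|a|<|b|$, we have $\eta=|a|^{-1}$ and $|p|,|p'|\ge|a|^2$. For two letters with $|a|=|b|$, we have $|p+p'|\le|a+b|\,|a|^{l-1}$, so $|1/p+1/p'|\le\eta|a|^{1-l}$. The inequality holds in each case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
Shifting a sequence does not affect the algebraicity of its continued fraction, so the condition is sufficient by Theorem \ref{thm:Z} and Lemma \ref{lem:words}.

Conversely, let $\CF(\mathbf u)$ be algebraic. By Theorem \ref{thm:Z} we may assume that $\mathbf E$ is periodic and that all its terms satisfy ii). Specializing every letter to $t$ shows that they have the same length, because $\tr M(t)^j\ne0$ for $j\ne0$. By Lemma \ref{lem:words} any two differ in at most one position, so $E_n=F\varepsilon_nG$ for fixed words $F,G$ and letters $\varepsilon_n$. Therefore $G\mathbf u=\mathcal P(GW_0F,\boldsymbol\varepsilon)$.

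We have $\tau_j=\tr M(GW_0F\varepsilon_j)=p\,\varepsilon_j+p'$, where $p,p'$ do not depend on $j$ and $|p'|<|p|$. So $\tau_j/\tau_0$ reduces to $\varepsilon_j/\varepsilon_0$ in the residue field $k$. The hypotheses of Proposition \ref{prop:deg} ii) follow.
\end{proof}

\subsection{The family $\mathcal G$}

The matrix $C$ below is Hu's matrix $co$ from \cite[Section 3]{Hu2}, scaled to have determinant $1$.

\begin{proof}[Proof of Theorem \ref{thm:G}]
Put $U_n=M(u_n)$ and $V_n=M(v_n)$. Since $\mathbf u$ is aperiodic, $U_n\ne V_n$ for all $n$, and $\boldsymbol\Upsilon$ contains a $1$. After discarding the steps up to and including this one, we have $\tr U_0=\tr V_0$.

The matrix $U_0+V_0^{-1}$ has trace $0$ and determinant $\tr(U_0V_0)\ne0$. Also
$$(U_0+V_0^{-1})U_0=V_0U_0+I=V_0(U_0+V_0^{-1}).$$
Over $k(t^{1/2})$ put $C=(U_0+V_0^{-1})/\sqrt{\tr(U_0V_0)}$. Then $C^2=I$, $C\neq I$, and by induction
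$$V_n=CU_nC,\qquad U_{n+1}=(U_nC^{\Upsilon_n})^2 .$$

Let $(a_n)=\sigma(\boldsymbol\Upsilon)$, $M_n=U_nC^{a_n}$ and $e_n=C^{a_{n+1}}$. Then $M_ne_n^{-1}=U_nC^{\Upsilon_n}$ and $M_{n+1}=M_ne_n^{-1}M_n$. Moreover $x_n^2=\tr U_{n+1}$, so $x_n\in k[t^{1/2}]$ and $|x_n|=\|U_n\|$. This is a doubling system with limit $\CF(\mathbf u)$, and $\ip IC=0$.

If the limit were quadratic, it would be fixed by some $U_{n+1}$ by Lemma \ref{lem:limit}, and $\mathbf u$ would be periodic. Since $\sigma$ and $\sigma^{-1}$ preserve ultimate periodicity, Theorem \ref{thm:sys} and Proposition \ref{prop:deg} i) give all but the last assertion.

The two values of $\tau_j$ are $\tr U_n$ and $\tr(U_nC)=\sqrt{\tr(U_nV_n)}$ for a fixed $n$. They are distinct: $I+C$ has rank one and entries in the base field, so $\ip\Omega{I+C}\ne0$ by Lemma \ref{lem:limit}. If the letters are formal or lie in $\ff_2[t]$, the square of their ratio lies in a purely transcendental extension of $\ff_2$ and is neither $0$ nor $1$. So it is transcendental over $\ff_2$, and Proposition \ref{prop:deg} ii) applies.
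\end{proof}

\subsection{Sums and differences of the period-doubling sequence}

\begin{proof}[Proof of Corollary \ref{coro}]
All the sequences $\sigma^j(\mathbf p)$ are aperiodic, so their continued fractions are not quadratic, as seen in the two proofs above. For $j\ge1$, the sequence $\sigma^j(\mathbf p)$ has the form $\mathcal G(u_0,v_0,1^\infty)$ by \cite[Section 3.3]{Hu2}. Thus for $j\ge0$ the degree divides $4$ by Theorems \ref{thm:Z} and \ref{thm:G}, and so equals $4$.

Now let $j=-l<0$, and let $\Delta$ be the difference operator on words, which shortens a word by one letter. Let $W_n$ be the words defining $\mathbf p$. For large $n$, the prefix $F$ and the suffix $G$ of $W_n$ of length $l$ do not depend on $n$, and
$$\Delta^l(W_{n+1})=\Delta^l(W_n)\,\Delta^l(G\varepsilon_nF)\,\Delta^l(W_n).$$
So $\sigma^{-l}(\mathbf p)$ belongs to $\mathcal Z$, with the alternating separators $\Delta^l(G0F)$ and $\Delta^l(G1F)$. These have length $l+1\geq2$ and differ in their first and last positions. By Lemma \ref{lem:words}, condition ii) of Theorem \ref{thm:Z} fails, and the continued fraction is transcendental.
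\end{proof}

\end{document}
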